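# Programmable Quantum Walks with Entangled Coins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which position distributions can be produced by one walker and many entangled coins when the same single-qubit operator $C$ acts on every coin. The walk is homogeneous in space and time, starts at the origin, and moves at most one site per step. We prove that the limit laws of position divided by time approximate every probability law on $[-1,1]$ if and only if $C$ is not diagonal and no positive power of $C$ is a multiple of the identity.

For such $C$ and any accuracy $\varepsilon$, one fixed walk produces every law as the entangled coin state is varied, while all separable states give a mean speed of at most $\varepsilon$. One fixed entangled state also produces every law as the shift operator is varied. For almost every $C$, a number of coins polynomial in $1/\varepsilon$ is both sufficient and necessary. Finally, we extend the classification to lattices of any dimension.

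## I. Introduction

Quantum walks are a standard tool in the design of quantum algorithms [1,2]. Much of their usefulness comes from position distributions that differ from those of classical random walks. It is therefore natural to ask how much control over these distributions a given model offers.

In [3], Venegas-Andraca, Ball, Burnett and Bose introduced walks in which one walker is driven by several entangled qubits. The coin operator is a tensor power $C^{\otimes M}$, so it creates no entanglement, and the shift may let the walker rest. Their simulations showed three peaks for a Bell pair and four for a three-qubit GHZ state. They also found that other shifts give other shapes, and that entanglement changes the heights of the peaks. A non-entangled coin could nevertheless reproduce the three-peak form.

Later work analysed particular shifts. Liu and Petulante [4] explained the central peak of the two-coin walk. Liu [5] showed that its limit law is an atom at zero plus Konno's density [6] times a quadratic polynomial. When the displacements due to the individual coins are added, the walk splits into Wigner walks, whose limit laws are built from rescaled Konno densities [7–9]. Endrejat and Büttner [10] related the mean position to entanglement for special coin states, and Panahiyan and Fritzsche [11] studied GHZ states of up to seven qubits. All these works treat specific families of distributions.

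Prescribed distributions have been obtained by giving up part of the model. Machida [12] produced the semicircle, arcsine, Gaussian and uniform laws from non-localized initial states. Montero [13] and Zhang *et al.* [14] produced arbitrary distributions with coins depending on site and time. The problem is also easy if entangling coin operators are allowed, since a cyclic permutation of coin states gives any rational velocity in $[-1,1]$.

In this paper we keep all the restrictions of [3] and bring its two observations, on shifts and on entanglement, to their strongest form. Changing the shift can give any distribution, and we determine exactly which $C$ allow this. Entanglement can make the difference between a fully programmable walk and one that has almost no ballistic motion. To our knowledge, neither statement was known.

Several ingredients are borrowed. Singlets store information that is immune to collective rotations [15]. Our shift uses the tribes function of Ben-Or and Linial [16], applied to parities. We estimate time averages in the normalized trace, as in quantum ergodicity [17]. The bound on singlet probabilities is the partial transpose argument of Rains [18], and the spectral estimate in Section V comes from the dilation theory of contractions [19].

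Section II gives the classical comparison, and Section III contains the model, the results and the construction. Section IV treats weakly entangled coins, Section V coin operators of finite order, and Section VI longer steps and higher dimensions.

## II. Classical Random Walk with $M$ Correlated Coins

Let $y\in\{0,1\}^M$ list the faces of $M$ coins. At each step, flip every coin independently with a fixed probability in $(0,1)$, and move the walker by $s(y)$. This is what remains of the quantum walk if the coins are measured after each step and $C$ has no zero entry.

The faces form an irreducible Markov chain with uniform stationary law. Hence the position $X_t$ satisfies

$$X_t/t\longrightarrow 2^{-M}\sum_y s(y)$$

almost surely. There is a single velocity, and all initial correlations between the coins are forgotten.

In our quantum walk, some coins will imitate this averaging. Others will be prepared in singlets, which the evolution preserves, and these will determine the value of the average.

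## III. Quantum Walks with Entangled Coins

### A. Mathematical Structure

***Walker and Coin:*** The state space is $\ell^2(\mathbb Z)\otimes(\mathbb C^2)^{\otimes M}$. The walker starts at $0$, and the coins start in a pure or mixed state $\rho$. We write $|\Psi^\pm\rangle=(|01\rangle\pm|10\rangle)/\sqrt2$. The singlet $|\Psi^-\rangle$ is an eigenvector of every $C\otimes C$. This is why it was set aside in [3], and it is why we use it.

***Evolution Operators:*** One step is $U=SW$, where

$$W=C^{\otimes M},\qquad S=\sum_{x\in\mathbb Z}\ \sum_{y\in\{0,1\}^M}|x+s(y)\rangle\langle x|\otimes|y\rangle\langle y| .$$

We identify the *step function* $s$ with the corresponding diagonal coin operator. Until Section VI it takes values in $\{-1,0,1\}$. At momentum $k\in(-\pi,\pi]$ the evolution is $U(k)=e^{iks}W$.

The *order* of $C$ is the least $q\ge1$ for which $C^q$ is a multiple of the identity. The two operators of [3], the Hadamard operator $H$ and $Y=(1+i\sigma_x)/\sqrt2$, have orders 2 and 4.

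Up to a phase, $C$ is a rotation through an angle $\theta$ about an axis at angle $\beta$ from the $z$ axis. It is non-diagonal and of infinite order exactly when $\sin\beta\ne0$ and $\theta/\pi$ is irrational.

***Entanglement measure:*** For a bipartition of the coins we use the logarithmic negativity $E_{\mathcal N}(\rho)=\log_2\|\rho^\Gamma\|_1$, where $\Gamma$ is the partial transpose [20]. It vanishes on separable states. It equals $n$ for $n$ singlets shared across the bipartition.

***Observables:*** Let $X_t$ be the position measured after $t$ steps, and let $\mu_t$ be the law of $X_t/t$. The position operator $X$ satisfies $U^{-1}XU=X+U^{-1}sU$ and annihilates the initial state. Therefore, for real $v$,

$$\mathbb E\Big(\frac{X_t}{t}-v\Big)^2=\int\frac{dk}{2\pi}\operatorname{tr}\rho\,\big(\bar s_t(k)-v\big)^2,\qquad \bar s_t(k)=\frac1t\sum_{u=1}^tU(k)^{-u}sU(k)^u. \tag{1}$$

We also use the weak limit theorem [21,22] in the following form. For a pure coin state $\psi$, choose $k$ uniformly, and then choose an eigenvalue of $U(k)$ by the Born rule in $\psi$. Let $\phi$ be the normalized projection of $\psi$ onto that eigenspace. Then $\mu_t$ converges weakly to the law $\mu_\infty$ of the group velocity

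$$V=\langle\phi|s|\phi\rangle. \tag{2}$$

This holds for every unitary $W$, and on $\mathbb Z^d$ as well. For a mixed state the laws are averaged.

We compare laws by the Wasserstein distance $\operatorname{dist}$, the least mean distance between random variables having those laws. On a compact set it metrizes weak convergence.

### B. Results

Call $C$ *universal* if the limit laws $\mu_\infty$, as $M$, $s$ and $\rho$ vary, are dense among all probability laws on $[-1,1]$.

**Theorem 1.** *The operator $C$ is universal if and only if it is non-diagonal and of infinite order.*

The positive half follows from a stronger statement, which also holds at finite times.

**Theorem 2.** *Let $C$ be non-diagonal and of infinite order, and let $0<\varepsilon<1$. There are a number of coins $M$, a step function $s$, a bipartition of the coins, a pure coin state $\Phi$ and a time $t_0=O(\varepsilon^{-3})$ such that the following hold.*

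*(a) For every law $\mu$ on $[-1,1]$, some pure coin state gives $\operatorname{dist}(\mu_t,\mu)\le\varepsilon$ for all $t\ge t_0$ in the walk with step function $s$. If $\mu$ is a point mass, the state can be a product of singlets.*

*(b) In that same walk, every coin state with $E_{\mathcal N}\le M/48$ gives $\mathbb E|X_t|\le\varepsilon t$ for all $t\ge t_0$. This includes every separable state.*

*(c) For every law $\mu$ on $[-1,1]$, some step function gives $\operatorname{dist}(\mu_t,\mu)\le\varepsilon$ for all $t\ge t_0$ in the walk started from the fixed state $\Phi$.*

*For Haar-almost every $C$, one can take $M=O(\varepsilon^{-12})$, with a constant depending on $C$.*

In particular, the three and four peaks of [3] can be replaced by any number of peaks, with prescribed velocities and weights.

The negative half rests on an obstruction that does not require $W$ to be a tensor power.

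**Theorem 3.** *Let $W$ be a unitary on a coin space of any finite dimension. Suppose it has at most $N$ distinct eigenvalues, at mutual distance at least $g\in(0,2]$. Put $\eta=g^2/(320N)$. Then every step function with values in $\{-1,0,1\}$ and every coin state satisfy*

$$\operatorname{dist}(\mu_\infty,\delta_{1-\eta})\ge\frac{g\,\eta^3}{7000\,N^3}.$$

Thus $H$ and $Y$ fail to be universal, however many coins are used. Theorem 3 also covers the Grover and Fourier coins of every dimension.

### C. Producing a Prescribed Velocity

Let $C$ and $\varepsilon$ be as in Theorem 2. We write $\tau$ for the normalized trace, and set $\|B\|_2=\tau(B^\dagger B)^{1/2}$ and $B_u=W^{-u}BW^u$. The correlation of one coin with itself after $u$ steps is

$$c_u=\tfrac12\operatorname{tr}(\sigma_zC^{-u}\sigma_zC^u)=|(C^u)_{00}|^2-|(C^u)_{01}|^2=1-2\sin^2\!\beta\,\sin^2(u\theta/2).$$

Considering $1-c_u$ and $1+c_u$ separately gives

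$$1-|c_u|\ge\tfrac12\sin^2\!\beta\,\sin^2(u\theta)>0\qquad(u\ge1). \tag{3}$$

Choose

$$T=\lceil144/\varepsilon^2\rceil,\qquad \gamma=\max_{1\le u\le T}|c_u|<1,\qquad r=\lceil\log_2(16T^3)\rceil,\qquad a=2^{-r}.$$

Let $b$ be the least odd positive integer with $\gamma^{2b}\le1/(2r)$.

A *tribe* consists of $r$ disjoint blocks of $2b$ coins. It *fires* when each block contains an even number of ones. The projector onto this event is $F=\big[(1+\sigma_z^{\otimes2b})/2\big]^{\otimes r}$. It satisfies $\tau(F)=a$ and

$$\tau(FF_u)=\Big(\frac{1+c_u^{2b}}4\Big)^r\in[a^2,2a^2]\qquad(1\le u\le T). \tag{4}$$

The first lemma shows that tribes in the maximally mixed state give a sharp velocity.

**Lemma 1.** *Take $\ell\ge0$ tribes, and let $f=(1-F)^{\otimes\ell}$ project onto the event that none fires. Put $s=2f-1$ and $v_\ell=2(1-a)^\ell-1$. For every $k$ and $t$,*

$$\|\bar s_t(k)-v_\ell\|_2\le\frac3{\sqrt T}+\frac{2T}t .$$

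*Proof.* For any projectors $P$ and $P'$,

$$\|[P,P']\|_2^2=2\tau(PP')-2\tau(PP'PP'),\qquad\tau(PP'PP')\ge0. \tag{5}$$

Fix $1\le u\le T$. On one tribe, take $P=1-F$ and $P'=1-F_u$, and put $x=\tau(PP')$ and $x'=\tau(PP'PP')$. Then $x=1-2a+\tau(FF_u)\le1-a$. Since $[P,P']=[F,F_u]$, Eqs. (4) and (5) give

$$0\le x-x'\le2a^2,\qquad 0\le x-(1-a)^2\le2a^2 .$$

On $[0,1-a]$, the derivative of $z\mapsto z^\ell$ is at most $\ell(1-a)^{\ell-1}\le1/a$. Traces factorize over tribes, so with $p=\tau(f)=(1-a)^\ell$ we obtain

$$0\le\tau(ff_u)-p^2\le2a,\qquad \|[f,f_u]\|_2^2=2(x^\ell-x'^{\,\ell})\le4a. \tag{6}$$

Expanding the square and using the first bound gives

$$\Big\|\frac1T\sum_{u=1}^Tf_u-p\Big\|_2^2\le\frac1{4T}+2a. \tag{7}$$

Next we restore the shift. At fixed $k$ we have $S=e^{iks}=e^{-ik}+2i\sin k\,f$ and $U^u=W^uS_u\cdots S_1$. The second bound in (6) yields

$$\|U^{-u}fU^u-f_u\|_2=\|[f_u,S_u\cdots S_1]\|_2\le2\sum_{j=1}^{u-1}\|[f_{u-j},f]\|_2\le4(u-1)\sqrt a. \tag{8}$$

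Combining (7) and (8) with $a\le1/(16T^3)$,

$$\|\bar s_T(k)-v_\ell\|_2\le\sqrt{1/T+8a}+4T\sqrt a\le3/\sqrt T .$$

For general $t$, split the sum in (1) into groups of $T$ consecutive terms. Each group is a unitary conjugate of the first. Fewer than $T$ terms remain, and each differs from $v_\ell$ by at most 2 in norm. ∎

### D. Producing a Prescribed Distribution

Put $L=\lceil a^{-1}\ln(8/\varepsilon)\rceil$, $R=\lceil8/\varepsilon\rceil$ and $t_0=8T/\varepsilon$. We use three groups of coins.

1. The *tribes* form $R$ batches of $L$ tribes each, with $m=2brLR$ coins in total.
2. The *key* consists of $n$ pairs of coins. Here $n\ge m$ is the least integer with $\gamma^{n/4}\le1/(3T^2)$ and $2^{-n/12}\le\varepsilon/2$.
3. There are $m$ *spectators*, which the step function ignores.

Thus $M=2n+2m\le4n$. Let $K$ project onto the event that the two coins of every key pair show different faces. For a set $J$ of tribes, define

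$$s_J=K(2f_J-1), \tag{9}$$

where $f_J$ projects onto the event that no tribe in $J$ fires. The walker therefore rests unless the key test is passed. If it is passed, the walker moves left when a tribe in $J$ fires, and right otherwise. The function $s$ of Theorem 2 is $s_J$ with $J$ the set of all tribes.

*Proof of Theorem 2(a) and (c).* For a set $I$ of tribes, define a state $\rho_I$ as follows. Every key pair is a singlet. Every block of every tribe outside $I$ is filled with $b$ singlets. The tribes in $I$ are maximally mixed.

The key singlets pass the key test with certainty. A block of $b$ singlets has exactly $b$ ones, and $b$ is odd, so a tribe outside $I$ cannot fire. Hence the subspace in which all these singlets are present is invariant under $s_J$ and $W$. On this subspace $s_J$ acts as $2f_{I\cap J}-1$. Equation (1) and Lemma 1 now give

$$\mathbb E\big|X_t/t-v_{|I\cap J|}\big|\le\varepsilon/2\qquad(t\ge t_0). \tag{10}$$

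The numbers $v_0,\dots,v_L$ decrease from $1$ to at most $-1+\varepsilon/4$, with gaps at most $2a\le\varepsilon/4$. Given $\mu$, cut it into $R$ consecutive slices of equal mass and collapse each slice to one of its points. This moves $\mu$ by at most $2/R\le\varepsilon/4$. Rounding these points gives $\ell_1,\dots,\ell_R\in\{0,\dots,L\}$ with

$$\operatorname{dist}\Big(\mu,\frac1R\sum_{i=1}^R\delta_{v_{\ell_i}}\Big)\le\varepsilon/2. \tag{11}$$

Consider the mixture $R^{-1}\sum_i\rho_{I_i}$.

For (a), let $J$ contain all tribes and let $I_i$ be any set of $\ell_i$ tribes. For (c), let $I_i$ be the $i$th batch, so that the mixture is independent of $\mu$, and let $J$ contain $\ell_i$ tribes of that batch. In both cases $|I_i\cap J|=\ell_i$. The position law is linear in the state, so (10) and (11) give the required accuracy.

Finally, purify the state of the tribes with the spectators, which leaves the position law unchanged. In case (c) this defines $\Phi$.

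If $\mu$ in (a) is a point mass, a single $\rho_I$ suffices. Purify it by placing each maximally mixed coin in a singlet with a spectator, and pair the remaining spectators into singlets. ∎

It remains to count the coins. By the Borel–Cantelli lemma, for almost every $\theta$ there is $c>0$ such that

$$|\sin(j\theta/2)|\ge c\,j^{-8/7}\qquad\text{for all }j\ge1. \tag{12}$$

Equation (3) then gives $(1-\gamma)^{-1}=O(T^{16/7})$. Up to logarithmic factors, $b=O(\varepsilon^{-32/7})$, $L=O(\varepsilon^{-6})$ and $R=O(\varepsilon^{-1})$. Hence $m$, $n$ and $M$ are all $O(\varepsilon^{-12})$.

## IV. Quantum Walks Using Coins with Different Amounts of Entanglement

We now prove Theorem 2(b). The bipartition separates the first coin of each key pair from all the other coins. The states used above have $E_{\mathcal N}=n\ge M/4$ across it.

Let $\Sigma_i$ be the singlet projector of the $i$th key pair. It commutes with $W$ and with $s$. The walk therefore splits into sectors in which each key pair is either a singlet or a triplet, and the position law is the mixture of the laws of these sectors.

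**Lemma 2.** *In a sector with at least $n/4$ triplets, $\|\bar s_t(k)\|\le4/T$ for all $k$ and all $t\ge T$.*

*Proof.* On a triplet pair, the projector onto different faces is $|\Psi^+\rangle\langle\Psi^+|$. Also $|\langle\Psi^+|C^u\otimes C^u|\Psi^+\rangle|=|c_u|$. Within the sector, therefore,

$$\|KW^uK\|\le\gamma^{n/4}\le\frac1{3T^2}\qquad(1\le u\le T).$$

Since $S-1=(S-1)K$ at fixed $k$, we have

$$U^u-W^u=\sum_{j=1}^uU^{u-j}(S-1)KW^j .$$

It follows that $\|KU^uK\|\le(1+2u)/(3T^2)\le1/T$ for $1\le u\le T$.

Let $B$ be the column of operators $KU,\dots,KU^T$. The blocks of $BB^\dagger$ are $KU^{u-u'}K$. The diagonal blocks have norm at most 1, and the others have norm at most $1/T$. Bounding the norm by the largest row sum gives

$$\Big\|\sum_{u=1}^TU^{-u}KU^u\Big\|=\|B^\dagger B\|=\|BB^\dagger\|\le2 .$$

Now use $-K\le s\le K$, and cover $1,\dots,t$ by $\lceil t/T\rceil\le2t/T$ groups of $T$ consecutive times. ∎

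*Proof of Theorem 2(b).* Let $n_s$ be the number of singlets among the key pairs. The partial transpose of $\Sigma_i$ has eigenvalues $\pm\frac12$, so that of $1+2\Sigma_i$ has norm 2. Hence

$$\mathbb E\,3^{n_s}=\operatorname{tr}\rho\prod_i(1+2\Sigma_i)\le2^{E_{\mathcal N}(\rho)}\,2^n .$$

Markov's inequality and $3^9>2^{14}$ give $\mathbb P(n_s>3n/4)\le2^{E_{\mathcal N}(\rho)-n/6}$. Apply (1) and Lemma 2 in the sectors with $n_s\le3n/4$, and use $|X_t|\le t$ in the others. This yields

$$\mathbb E|X_t|/t\le4/T+2^{E_{\mathcal N}(\rho)-n/6}\qquad(t\ge T).$$

If $E_{\mathcal N}(\rho)\le M/48\le n/12$, the right side is at most $\varepsilon$. ∎

This walk therefore needs entanglement proportional to the number of coins in order to exceed mean speed $\varepsilon$. The conclusion depends on the shift (9). By Lemma 1, a shift designed for one target velocity can achieve it with unentangled coins.

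## V. Quantum Walks with Coin Operators of Finite Order

*Proof of Theorem 3.* The quantity $\operatorname{dist}(\mu_\infty,\delta_{1-\eta})=\mathbb E|V-(1-\eta)|$ is linear in the state, so we may take a pure state $\psi$.

We work in the frame that moves right at unit speed. Put $A=1-s$, let $Q$ project onto the range of $A$, and let $P=1-Q$. Then $Q\le A\le2Q$ and $A^2\le2A$. The evolution in this frame is

$$\tilde U(k)=e^{-ik}U(k)=e^{-ikA}W .$$

Choose $k$ and $\phi$ as in (2), and let $\lambda$ be the corresponding eigenvalue of $\tilde U(k)$. Put $D=1-V=\langle\phi|A|\phi\rangle$, and let $\Delta=\Delta(\lambda)$ be the distance from $\lambda$ to the spectrum of $W$.

Let $E_w$ be the eigenprojectors of $W$, and define

$$\psi_w=E_w\psi,\qquad\alpha=\max_w\|Q\psi_w\| .$$

We shall show that a small $\alpha$ forces some velocities to be much closer to $1$ than $1-\eta$ is. A larger $\alpha$ forces some to be well below $1-\eta$.

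*Step 1: comparing $\Delta$ with $D$.* The eigenvalue equation reads

$$(W-\lambda)\phi=\xi,\qquad\xi=\lambda(e^{ikA}-1)\phi .$$

Let $w$ be an eigenvalue of $W$ nearest to $\lambda$, and put $\phi'=(1-E_w)\phi$. Every other eigenvalue is at distance at least $\max(\Delta,g/2)$ from $\lambda$. Hence $\max(\Delta,g/2)\,\|\phi'\|\le\|\xi\|$.

Taking the inner product of the equation with $E_w\phi$ gives

$$(w-\lambda)(1-\|\phi'\|^2)=\langle\phi|\xi\rangle-\langle\phi'|\xi\rangle .$$

Consequently,

$$\big|\Delta-|\langle\phi|\xi\rangle|\big|\le4\|\xi\|^2/g. \tag{13}$$

For every $k$ we have $|\langle\phi|\xi\rangle|\le2\|Q\phi\|^2\le2D$ and $\|\xi\|^2\le4\|Q\phi\|^2\le4D$. Since $g\le2$, Eq. (13) gives

$$\Delta\le20D/g. \tag{14}$$

For $|k|\le g/32$ we have $|\langle\phi|\xi\rangle|\ge\langle\phi|\sin(|k|A)|\phi\rangle\ge\frac34|k|D$ and $\|\xi\|^2\le2k^2D$. For these momenta, (13) gives

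$$\Delta\ge|k|D/2. \tag{15}$$

*Step 2: small momenta.* Since $\Delta(\lambda)\le|\lambda-w|$ for each eigenvalue $w$ of $W$,

$$\|\Delta(\tilde U(k))\psi_w\|\le\|(\tilde U(k)-w)\psi_w\|\le2|k|\alpha .$$

Summing over $w$ and using (15), we obtain

$$\mathbb E[D^2\mid k]\le\frac4{k^2}\|\Delta(\tilde U(k))\psi\|^2\le16N^2\alpha^2\qquad(0<|k|\le g/32). \tag{16}$$

*Step 3: averaging over all momenta.* Let $\nu$ be the law of $\lambda$. The matrix $\tilde U(k)$ is a polynomial in $e^{-ik}$ with constant term $PW$. Therefore

$$\int\lambda^t\,d\nu=\langle\psi|(PW)^t|\psi\rangle\qquad(t\ge0).$$

For $|\zeta|<1$, put $\chi=(1-\zeta PW)^{-1}\psi$. Summing the moments gives the Poisson integral of $\nu$:

$$\int\operatorname{Re}\frac{1+\zeta\lambda}{1-\zeta\lambda}\,d\nu=\|\chi\|^2-|\zeta|^2\|PW\chi\|^2\ge\|QW\chi\|^2. \tag{17}$$

From $\psi=(1-\zeta W)\chi+\zeta QW\chi$ we also get

$$QW(1-\zeta W)^{-1}\psi=Q(1-\zeta W)^{-1}QW\chi. \tag{18}$$

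Let $\zeta$ tend radially to $\bar\lambda$, where $\lambda$ is now a point of the circle outside the spectrum of $W$. Then $\|(1-\zeta W)^{-1}\|\to1/\Delta(\lambda)$.

By Fatou's theorem [23], the Poisson integral tends almost everywhere to the density $h$ of the absolutely continuous part of $\nu$, taken with respect to normalized arc length. Equations (17) and (18) thus give

$$h(\lambda)\ge\Delta(\lambda)^2\,\Big\|\sum_w\frac{w\,Q\psi_w}{\lambda-w}\Big\|^2\quad\text{almost everywhere}. \tag{19}$$

Let $w_0$ attain the maximum defining $\alpha$, and put $\kappa=g/(4N)$. Consider the two arcs on which $\kappa/2\le|\lambda-w_0|\le\kappa$. There $\Delta=|\lambda-w_0|$, and all other eigenvalues of $W$ are at distance at least $g/2$. So (19) gives

$$h\ge\alpha^2(1-2N\kappa/g)^2=\alpha^2/4 .$$

These arcs have normalized length at least $\kappa/(2\pi)$. When $\lambda$ lies on them, (14) gives $D\ge g\kappa/40=2\eta$. Hence

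$$\mathbb P(D\ge2\eta)\ge\frac{g\,\alpha^2}{32\pi N}. \tag{20}$$

*Step 4: conclusion.* The event $|k|\le g/32$ has probability $g/(32\pi)$. Eliminating $\alpha$ between (16) and (20) gives

$$\mathbb E\big[D^2\,\mathbf 1_{|k|\le g/32}\big]\le16N^3\,\mathbb P(D\ge2\eta). \tag{21}$$

Put $\omega=\mathbb E|D-\eta|$. Two uses of Markov's inequality, together with (21), yield

$$\frac g{32\pi}\le\mathbb P(D<\eta/2)+\frac{64N^3}{\eta^2}\,\mathbb P(D\ge2\eta)\le\frac{2\omega}\eta+\frac{64N^3\omega}{\eta^3}\le\frac{66N^3\omega}{\eta^3}.$$

Since $66\cdot32\pi<7000$, the theorem follows. ∎

*Proof of Theorem 1.* Sufficiency is Theorem 2(a) in the limit $t\to\infty$.

If $C$ is diagonal, then $s$ commutes with $U(k)$, and every limit law is supported on $\{-1,0,1\}$. If $C$ has finite order $q\ge2$, the eigenvalues of $C^{\otimes M}$ are $q$th roots of unity up to a common phase. Theorem 3 then applies with $N=q$ and $g=2\sin(\pi/q)$, uniformly in $M$. ∎

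The same estimate shows that polynomially many coins are needed.

**Corollary.** *For almost every $C$ there is $c'>0$ with the following property. If every law on $[-1,1]$ is within $\varepsilon$ of a limit law obtained with at most $M$ coins, then $M\ge c'\varepsilon^{-1/14}$.*

*Proof.* By adding spectators we may assume that exactly $M$ coins are used. Up to a phase, the eigenvalues of $C^{\otimes M}$ are $e^{ij\theta}$ with $0\le j\le M$. By (12), Theorem 3 applies with $N=M+1$ and $g=2cM^{-8/7}$. Its lower bound is a constant times $g^7/N^6$, which is of order $M^{-14}$. ∎

## VI. Quantum Walks with Longer Steps and in More Dimensions

Let $\Lambda\subset\mathbb Z^d$ be a finite set containing $0$ and at least one other point, and let $s$ take values in $\Lambda$. The two-dimensional walk of [3] has $\Lambda=\{0,\pm e_1,\pm e_2\}$.

**Theorem 4.** *Theorems 1 and 2 remain true for steps in $\Lambda$, with $[-1,1]$ replaced by the convex hull of $\Lambda$. For almost every $C$, the number of coins remains polynomial in $1/\varepsilon$, with an exponent depending on $d$.*

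*Proof.* Constants below may depend on $\Lambda$. Write $\Lambda=\{z_0,\dots,z_\ell\}$, and use $\ell$ families of tribes, each made of $R$ batches. Let $f^{(i)}$ project onto the event that no selected tribe of family $i$ fires.

When the key test fails, the walker rests. Otherwise it takes the step $z_j$, where $j\ge1$ is the first family in which no selected tribe fires. It takes the step $z_0$ if there is no such family.

As before, the singlets reduce the walk to maximally mixed tribes. The projector $G$ selecting a given step is then a tensor product of at most $\ell$ factors $f^{(i)}$ or $1-f^{(i)}$. By (6),

$$|\tau(GG_u)-\tau(G)^2|\le2\ell a\qquad(1\le u\le T).$$

We can also write $e^{ik\cdot s}=f^{(i)}S'+(1-f^{(i)})S''$, with $S'$ and $S''$ unitaries acting on the other families. Hence (6) and the Leibniz rule give

$$\|[G_u,e^{ik\cdot s}]\|_2\le4\ell\sqrt a\qquad(1\le u\le T).$$

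The proof of Lemma 1 now shows that the time average of $G$ is within $O(T^{-1/2}+T/t)$ of $\tau(G)$. With $p_i=\tau(f^{(i)})$, the velocity is therefore concentrated at

$$z_0\prod_{i=1}^\ell(1-p_i)+\sum_{j=1}^\ell z_j\,p_j\prod_{i<j}(1-p_i).$$

This expression is a Lipschitz map from $[0,1]^\ell$ onto the convex hull of $\Lambda$.

Every law on the hull is within $\varepsilon/4$ of a uniform law on $R=O(\varepsilon^{-d-1})$ points, with repetitions allowed. To see this, round first to a net and then round the weights. After enlarging the constants in $T$, $L$ and $t_0$, the argument of Section III D gives (a) and (c). Section IV gives (b), because each component of $s$ lies between fixed multiples of $-K$ and $K$.

For necessity, a diagonal $C$ gives only laws supported on $\Lambda$. Suppose that $C$ has finite order, and choose a vertex $z$ of the hull. There are an open cone of momenta and a constant $c_1>0$ such that $k\cdot(z-z')\ge c_1|k|$ on the cone, for all $z'\in\Lambda\setminus\{z\}$.

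In Section V, replace $kA$ by $k\cdot(z-s)$, let $Q$ project onto $s\ne z$, and put $D=\|Q\phi\|^2$. Then

$$c_1D\le|V-z|\le D\operatorname{diam}\Lambda .$$

Equations (13) and (14) are unchanged. Step 3 is also unchanged, because no nonempty sum of vectors $z-z'$ vanishes. Equations (15) and (16) hold with different constants for all sufficiently small $k$ in the cone.

We thus obtain (21) on a fixed set of momenta of positive measure, with a constant independent of $M$, $s$ and the state. Suppose limit laws converged to $\delta_v$ with $0<|v-z|<c_1\eta$. The right side of (21) would tend to zero, while the left side would stay bounded away from zero. This is a contradiction. ∎

The obstruction concerns velocities close to an extreme step. If the steps may be longer than the target velocities, even the Hadamard operator and the GHZ state of [3] suffice, and the result is exact.

**Proposition.** *Let $\mu$ be a law on $\mathbb Z^d$ whose probabilities are multiples of $2^{1-n}$. Take $2n$ coins in the state $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$, and let $C=H$. Some step function gives $\mu_t=\mu$ at every even time $t>0$.*

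*Proof.* Group the coins into pairs. Let $y^z,y^x\in\{0,1\}^n$ record the pair parities $\sigma_z\otimes\sigma_z$ and $\sigma_x\otimes\sigma_x$. These observables commute, and $W$ exchanges them. For $s=h(y^z)$, it follows that $\bar s_t=[h(y^z)+h(y^x)]/2$ at even times, independently of $k$. The law of $X_t/t$ is then the law of this coin observable.

In the GHZ state, $y^z=0$ and $y^x$ is uniform on the $2^{n-1}$ strings of even weight. Assign to these strings points $z_y$ whose empirical law is $\mu$, and put $h(y)=2z_y-z_0$. Define $h$ arbitrarily on the other strings. Then $X_t/t$ has the law of $z_{y^x}$, which is $\mu$. ∎

## VII. Conclusions

We have classified the single-qubit operators for which quantum walks with entangled coins can approximate every velocity distribution allowed by their steps. They are exactly the non-diagonal operators of infinite order. For these operators, the distribution can be selected by the shift alone or by the coin state alone. In the walk constructed here, ballistic motion above speed $\varepsilon$ requires entanglement proportional to the number of coins. The operators $H$ and $Y$ used in the original model both lie on the other side of the classification.

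Two questions remain open. Our bounds $\varepsilon^{-1/14}$ and $\varepsilon^{-12}$ on the number of coins are far apart, and we do not know the true exponent. For operators of finite order we have identified laws that cannot be approached, but we have not described all those that can.
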